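\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Ample stable bundles via line bundles on curves]{Ample stable bundles on rational surfaces via line bundles on curves}
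\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Huizenga and Kopper on ample stable bundles on the projective plane and Hirzebruch surfaces. One concerns large multiples of a Chern character, and the other globally generated bundles. Both follow from a single construction, the Lazarsfeld--Mukai bundle of a general line bundle on a smooth curve. We need neither the weak Brill--Noether theorems nor the classification of globally generated characters. The same argument shows that global generation can be weakened to the necessary inequality $c_1^2>c_2$, which completes the classification of the characters of ample stable bundles on these surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Chern classes of a vector bundle on a surface do not determine whether it is ample. On $\P^2$ and on the Hirzebruch surfaces $\F_e$, however, each moduli space $M(\bv)$ of semistable sheaves is irreducible, so its ample locus is either empty or dense. Following work of Le Potier \cite{LePotier} in rank two, Huizenga and Kopper raised the problem of deciding between these alternatives.

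\begin{question}[{\cite[Question 1.1]{HK}}]\label{q:intro}
When is the general member of $M(\bv)$ an ample vector bundle?
\end{question}

They gave two partial answers, proved by different methods. In this paper we derive both from one elementary construction, which turns out to answer the question in full. We work over $\mathbb{C}$.

\subsection{Obstructions to ampleness}
On $\P^2$, let $H$ be the class of a line. On $\F_e$, let $F$ be a fiber, let $E$ be a section with $E^2=-e$, and put $H=E+(e+1)F$. Stability means Gieseker stability with respect to $H$. For a character $\bv$ of rank $r$ and total slope $\nu=c_1/r$, consider the \emph{slope conditions}
\begin{equation}\label{slope}\tag{S}
\begin{cases}
\nu\cdot H>1+\frac1r & \text{if } X=\P^2,\\
\nu\cdot F>1 \text{ and } \nu\cdot E>1 & \text{if } X=\F_0,\\
\nu\cdot F>1 \text{ and } \nu\cdot E\geq 1 & \text{if } X=\F_e,\ e\geq 1.
\end{cases}
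\end{equation}
Apart from $T_{\P^2}$, every ample stable bundle of rank at least $2$ satisfies \eqref{slope} by \cite[Proposition 3.1]{HK}. Every ample bundle also satisfies the Fulton--Lazarsfeld inequality $c_1^2>c_2$ \cite{FL}. These two facts explain the hypotheses below. We use them only for the ``only if'' half of Corollary \ref{cor:classification}.

\subsection{Asymptotic ampleness}
The first theorem of Huizenga and Kopper \cite[Theorem 4.1]{HK} says that only the slope matters once the character is replaced by a large multiple.

\begin{theorem*}[\ref{thm:asymptotic}]
Let $\bv$ be the character of a stable bundle on $\P^2$ or $\F_e$ such that $\nu(\bv)-H$ is big and nef. For all sufficiently large $n$, the general sheaf in $M(n\bv)$ is an ample vector bundle.
\end{theorem*}

On $\F_e$ the hypothesis on $\nu$ is exactly \eqref{slope}, and on $\P^2$ it reads $\nu\cdot H>1$.

As in \cite{HK}, the irreducibility theorem of Hirschowitz--Laszlo and Walter reduces the problem to finding one ample \emph{prioritary} bundle with the given character. (Liu and Wan \cite{LW} have recently used this reduction for particular characters of rank two.) The bundle in \cite{HK} is the cokernel of a map from a general bundle of an auxiliary character. Controlling it requires the weak Brill--Noether theorems \cite{GH,CH} and results from the classification of globally generated characters \cite{CH}.

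We start instead from a smooth curve $C\subset X$, a general line bundle $A$ on $C$, and $r$ general sections of $A$, and define $V$ by
\[
0\to V^*\to \OO_X^r\to A\to 0.
\]
Then $c_1(V)=C$ and $c_2(V)=\deg A$. The only cohomology we have to know is that of a general line bundle on a curve, and $V$ is visibly nef when $\deg A\leq C^2$. A twist of $V$ proves the theorem.

This construction is that of Lazarsfeld \cite{LazBNP} and Mukai \cite{Mukai}. The closest earlier use of it that we know is due to Beauville \cite[Proposition 2]{Beauville}. He applies Bogomolov's instability theorem to prove that certain globally generated bundles of this form are ample, when $r=2$ and $C$ generates the group of divisors modulo numerical equivalence.

\subsection{Ample globally generated bundles}
The second theorem of Huizenga and Kopper \cite[Theorem 5.1]{HK} leaves the character unchanged.

\begin{theorem*}[\ref{thm:gg}]
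Let $\bv$ be a character on $\P^2$ or $\F_e$ satisfying \eqref{slope}. If the general sheaf in $M(\bv)$ is a globally generated vector bundle, then it is ample.
\end{theorem*}

The proof in \cite{HK} uses weak Brill--Noether, made uniform over all curve classes, to obtain a list of curves on which ampleness might fail. It then excludes them one at a time by deformation theory. We keep the idea of a dimension count, but carry it out once, on $C$. A curve on which our bundle $V$ is not ample forces some linear combination of the $r$ sections to have a divisor of a special kind. Such divisors have codimension at least $r$, because $\omega_C$ separates any $r$ points. Hence a very general $\P^{r-1}\subset |A|$ contains none of them. Excluding curves by placing very general points on a curve of positive genus is a classical device, familiar from the work of Nagata \cite{Nagata}.

Global generation enters only to ensure that $c_1^2>c_2$; see Theorem \ref{thm:criterion}. Together with the obstructions above, that theorem settles Question \ref{q:intro}, which was left open in \cite{HK}.

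\begin{corollary}\label{cor:classification}
Let $\bv\neq \ch T_{\P^2}$ be the character of a stable bundle of rank at least $2$ on $\P^2$ or $\F_e$. The general sheaf in $M(\bv)$ is an ample vector bundle if and only if \eqref{slope} holds and $c_1(\bv)^2>c_2(\bv)$.
\end{corollary}

\begin{example}
Gieseker \cite{Gieseker} showed that the cokernel of a general map $\OO_{\P^2}(-m)^2\to\OO_{\P^2}(-1)^4$ is ample for $m\gg0$. Its character $\bv_m$ has $c_1=(2m-4)H$ and $c_1^2-c_2=m^2-8m+10$. In \cite{HK} the general bundle in $M(2\bv_m)$ is shown to be ample for $m\geq 12$. By Theorem \ref{thm:criterion}, the general bundle in $M(\bv_m)$ is ample for all $m\geq 7$. We make no claim about the cokernels themselves.
\end{example}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the results we quote. The construction is carried out in \S\ref{sec:construction}, and the two theorems are deduced from it in \S\ref{sec:asymptotic} and \S\ref{sec:gg}.

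\section{Preliminaries}\label{sec:prelim}

\subsection{The projective plane and Hirzebruch surfaces}\label{ssec:surfaces}
Throughout, $X$ is $\P^2$ or $\F_e$, and $K$ is its canonical class. On $\P^2$ we put $L=N=H$, and $K=-3H$. On $\F_e$ we put $L=F$ and $N=E+eF$, and $K=-2E-(e+2)F$. A class on $\F_e$ can be written as $\nu=xN+yF$, where $x=\nu\cdot F$ and $y=\nu\cdot E$. It is nef if and only if $x,y\geq0$, and $\nu^2=x(ex+2y)$.

On all these surfaces $H$ is very ample and nef divisors are base point free. Every big and nef divisor class contains a smooth irreducible curve \cite[\S V.2]{Hartshorne}. For $D\in\{0,N,H\}$ we have
\begin{equation}\label{eq:adjoint}
\chi(\OO_X(K+L+D))=0,\qquad\text{and}\qquad -(K+L+D)\text{ is effective and nonzero.}
\end{equation}
Indeed, this Euler characteristic is the arithmetic genus of $L+D$, which is the class of a line, a conic, a fiber or a section. For the second claim, $-(K+L+H)$ equals $H$ on $\P^2$ and $E$ on $\F_e$, and $H-D$ is effective or zero.

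\subsection{Numerical invariants}
For a character $\bv$ of rank $r>0$, set
\begin{equation}\label{eq:delta}
\nu=\frac{c_1}{r},\qquad \Delta=\frac{\nu^2}{2}-\frac{\ch_2}{r},\qquad
\delta=c_1^2-c_2=\frac r2\big((r+1)\nu^2-2\Delta\big).
\end{equation}
The discriminant $\Delta$ is unchanged by scaling $\bv$ or twisting it by a line bundle. It is nonnegative for semistable sheaves by the Bogomolov inequality \cite[Theorem 3.4.1]{HuybrechtsLehn}. If $c_1(\bv)$ is the class of a smooth irreducible curve $C$ of genus $g$, then Riemann--Roch and adjunction give, for any divisor $G$,
\begin{equation}\label{eq:RR}
\chi(\bv(G))=r\chi(\OO_X(G))+\delta(\bv)+G\cdot C+1-g.
\end{equation}

\subsection{Ample vector bundles}
Let $\P V$ be the bundle of one-dimensional quotients of a vector bundle $V$, and let $\xi=\OO_{\P V}(1)$. We call $V$ \emph{ample} or \emph{nef} if $\xi$ is so. Ampleness is open in families. The twist of a nef bundle by a nef line bundle is nef, and its twist by an ample line bundle is ample. By the Nakai--Moishezon criterion, $V$ is ample if $\xi^{\dim W}\cdot W>0$ for every irreducible closed subvariety $W\subset\P V$ of positive dimension. See \cite[Chapters 1 and 6]{PAG}.

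\subsection{Prioritary sheaves}
A torsion-free sheaf $V$ is \emph{prioritary} if $\Ext^2(V,V(-L))=0$, or equivalently, by Serre duality, if $\Hom(V,V(K+L))=0$. The condition is preserved by twisting. Write $\cP_L(\bv)$ for the stack of prioritary sheaves of character $\bv$. The following is the only result on the geometry of moduli that we use.

\begin{theorem}[\cite{HL} for $\P^2$; {\cite[Proposition 2]{Walter}} for $\F_e$]\label{thm:irreducible}
If $\bv$ has rank at least $2$ and $\cP_L(\bv)$ is nonempty, then it is irreducible.
\end{theorem}

Since $(K+L)\cdot H<0$, the semistable sheaves of character $\bv$ form an open substack of $\cP_L(\bv)$. As in \cite{HK}, a property holds for the \emph{general} sheaf in $M(\bv)$ if it holds on a dense open part of this substack. Thus an open property of a single prioritary sheaf, such as being an ample vector bundle, passes to the general sheaf in $M(\bv)$.

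\subsection{General line bundles on a curve}
We recall two standard facts.

\begin{lemma}\label{lem:curve}
Let $A$ be a general line bundle of degree $d$ on a smooth irreducible projective curve $C$ of genus $g$.
\begin{enumerate}
\item If $\chi(A)\leq0$ then $H^0(A)=0$, and if $\chi(A)\geq 0$ then $H^1(A)=0$.
\item If $d\geq g+1$, then $A$ is globally generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Effective divisors of degree $d<g$ cannot fill the $g$-dimensional variety $\Pic^d(C)$. This and Serre duality give (1). If $A$ has a base point $p$, then $H^1(A(-p))\neq0$, so $A\cong\omega_C(p-G)$ with $G$ effective of degree $2g-1-d$. For $d\geq g+1$, such bundles depend on at most $2g-d<g$ parameters.
\end{proof}

\section{Bundles from curves}\label{sec:construction}
In this section we construct the bundle used in both proofs. Let $\bv$ be a character of rank $r\geq2$ such that $c_1(\bv)$ is big and nef and
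\begin{equation}\label{eq:range}
\chi(\bv(K+L))\leq0.
\end{equation}
Fix a smooth irreducible curve $C$ of class $c_1(\bv)$. Let $g$ be its genus, and put $d=c_2(\bv)$. By \eqref{eq:adjoint}, \eqref{eq:RR} and adjunction, condition \eqref{eq:range} says that
\begin{equation}\label{eq:degree}
d+1-g\geq C\cdot L.
\end{equation}

Let $A\in\Pic^d(C)$ be general. Since $C\cdot L\geq 1$, we have $h^0(A)=d+1-g$. Moreover $A$ is globally generated. This follows from Lemma \ref{lem:curve} if $C\cdot L\geq2$, while if $C\cdot L=1$ then $C\cong\P^1$ and $d\geq0$. As $r\geq2$, general sections $s_1,\dots,s_r$ of $A$ have no common zero. They define a surjection $\OO_X^r\to A$, whose kernel is locally free because $A$ is a line bundle on a Cartier divisor. Define $V$ by
\begin{equation}\label{eq:dual}
0\to V^*\to\OO_X^r\xrightarrow{(s_1,\dots,s_r)}A\to0.
\end{equation}
Dualizing gives
\begin{equation}\label{eq:V}
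0\to\OO_X^r\xrightarrow{(\sigma_1,\dots,\sigma_r)}V\to Q\to0,\qquad Q=\OO_C(C)\otimes A^{-1}.
\end{equation}
Here $Q$ is a general line bundle on $C$ of degree $C^2-d=\delta(\bv)$.

\begin{proposition}\label{prop:construction}
The bundle $V$ has the following properties.
\begin{enumerate}
\item It is prioritary and has character $\bv$.
\item The common zero locus of $\sigma_1,\dots,\sigma_r$, viewed as sections of $\xi$ on $\P V$, is an irreducible curve $\Sigma$ with $\xi\cdot\Sigma=\delta(\bv)$.
\item If $\delta(\bv)\geq0$, then $V$ is nef.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \eqref{eq:V}, the bundle $V$ has rank $r$, first Chern class $C$, and Euler characteristic $r+\delta(\bv)+1-g$. Hence $\ch V=\bv$ by \eqref{eq:RR}. By \eqref{eq:adjoint} and \eqref{eq:V}, the general line bundle $Q(K+L)$ has Euler characteristic $\chi(\bv(K+L))\leq0$, so it has no sections. Neither does $\OO_X(K+L)$, and therefore $H^0(V(K+L))=0$. Any map $V\to V(K+L)$ thus kills the $\sigma_i$. It factors through the torsion sheaf $Q$, so it is zero.

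(2) A one-dimensional quotient of a fiber of $V$ kills all the $\sigma_i$ exactly when it factors through the fiber of $Q$. So $\Sigma=\P Q\cong C$, and $\xi|_\Sigma\cong Q$.

(3) On any irreducible curve in $\P V$ other than $\Sigma$, some $\sigma_i$ is not identically zero, so $\xi$ has nonnegative degree there.
\end{proof}

\section{Asymptotic ampleness}\label{sec:asymptotic}
We now prove the first theorem, with an explicit bound.

\begin{theorem}\label{thm:asymptotic}
Let $\bv$ be the character of a stable bundle of rank $r$ on $X=\P^2$ or $\F_e$, and suppose that $B=\nu(\bv)-H$ is big and nef. If
\[
nr\geq2\qquad\text{and}\qquad (nr+1)B^2\geq2\Delta(\bv),
\]
then the general sheaf in $M(n\bv)$ is an ample vector bundle. In particular, this holds for all sufficiently large $n$.
\end{theorem}

All that remains is to remove the restriction \eqref{eq:range}. When it fails, there is room to twist the character down.

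\begin{lemma}\label{lem:twist}
Let $\bw$ be a character of positive rank with $\chi(\bw(K+L))>0$.
\begin{enumerate}
\item If $\Delta(\bw)\geq0$ and $\nu(\bw)$ is big and nef, then $\nu(\bw)-N$ is big and nef.
\item If $D\in\{N,H\}$ and $\nu(\bw)-D$ is big and nef, then $\delta(\bw(-D))\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\nu(\bw)=xN$ on $\P^2$ and $\nu(\bw)=xN+yF$ on $\F_e$. By Riemann--Roch, $\chi(\bw(K+L))$ divided by the rank equals
\[
\tfrac12(x-1)x-\Delta(\bw)\qquad\text{or}\qquad\tfrac12(x-1)(ex+2y)-\Delta(\bw),
\]
respectively. Hence $x>1$. By \S\ref{ssec:surfaces}, the class stays big and nef when $x$ is replaced by $x-1$.

(2) Apply \eqref{eq:RR} to $\bw(-D)$ with $G=K+L+D$. By \eqref{eq:adjoint} we have $\chi(\OO_X(G))=0$ and $G\cdot C\leq0$. Therefore $1\leq\chi(\bw(K+L))\leq\delta(\bw(-D))+1$.
\end{proof}

\begin{proposition}\label{prop:nef}
Let $\bw$ be a character of rank at least $2$ with $\nu(\bw)$ big and nef, $\Delta(\bw)\geq0$ and $\delta(\bw)\geq0$. Then $\cP_L(\bw)$ contains a nef vector bundle.
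\end{proposition}
\begin{proof}
We use induction on the positive integer $c_1(\bw)\cdot L$. If $\chi(\bw(K+L))\leq0$, apply Proposition \ref{prop:construction}. Otherwise Lemma \ref{lem:twist} shows that $\bw(-N)$ satisfies the hypotheses again. Since $N\cdot L=1$, induction gives a nef prioritary bundle of character $\bw(-N)$, and we twist it by the nef divisor $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
The character $\bw=n\bv(-H)$ has rank $nr$, total slope $B$ and discriminant $\Delta(\bv)\geq0$. By \eqref{eq:delta} we have $\delta(\bw)\geq0$, so there is a nef bundle $W\in\cP_L(\bw)$. Then $W(H)\in\cP_L(n\bv)$ is ample, and Theorem \ref{thm:irreducible} finishes the proof.
\end{proof}

\section{Ample globally generated bundles}\label{sec:gg}
This section proves the second theorem.

\begin{theorem}\label{thm:gg}
Let $\bv$ be a character on $X=\P^2$ or $\F_e$ satisfying \eqref{slope}. If the general sheaf in $M(\bv)$ is a globally generated vector bundle, then it is ample.
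\end{theorem}

We deduce it from a purely numerical statement.

\begin{theorem}\label{thm:criterion}
Let $\bv$ be a character of rank $r\geq2$ satisfying \eqref{slope}, with $\Delta(\bv)\geq0$ and $\delta(\bv)>0$. Then $\cP_L(\bv)$ contains an ample vector bundle. Consequently, if $M(\bv)$ is nonempty, its general member is an ample vector bundle.
\end{theorem}

Suppose that $\bv$ has rank $r\geq2$ and satisfies \eqref{slope}. Fix a smooth irreducible curve $C$ of class $c_1(\bv)$, and let $g$ be its genus. We use the slope conditions in the following form:
\begin{equation}\label{eq:positivity}
C-rH\text{ is big and nef,}\qquad\text{and}\qquad K+C-(r-1)H\text{ is nef.}
\end{equation}
To check the second assertion, write the class as $(C-rH)+(K+H)$. On $\P^2$, the first summand has degree at least $2$ and the second has degree $-2$. On $\F_e$ we have $(K+H)\cdot F=-1$ and $(K+H)\cdot E=e-1$. The class $C-rH$ has degree at least $1$ on $F$ and nonnegative degree on $E$, and the latter is at least $1$ if $e=0$.

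Call an effective divisor $Z=\sum_p a_p\,p$ on $C$ \emph{bad} if there is an irreducible curve $\Gamma\neq C$ in $X$ such that
\[
a_p\geq1\ \text{ for all }p\in\Gamma\cap C,\qquad\text{and}\qquad\sum_{p\in\Gamma\cap C}a_p\geq r.
\]

\begin{lemma}\label{lem:bad}
The bad divisors of degree $d$ lie in a countable union of closed subvarieties of the symmetric product $C^{(d)}$, each of dimension at most $d-r$.
\end{lemma}
\begin{proof}
By \eqref{eq:positivity} and adjunction, $\omega_C$ is the product of $r-1$ very ample line bundles and a globally generated one. Given any $r$ distinct points of $C$, it therefore has a section vanishing at any chosen $r-1$ of them and not at the remaining one. For positive integers $m_1,\dots,m_k$, consider the map
\[
\alpha:(p_1,\dots,p_k)\mapsto\OO_C\Big(\sum m_ip_i\Big)
\]
from $k$-tuples of distinct points to $\Pic(C)$. Its codifferential sends $\omega\in H^0(\omega_C)$ to $(m_i\,\omega(p_i))_i$, so it has rank at least $\min(k,r)$ everywhere. Every fiber of $\alpha$ thus has dimension at most $\max(k-r,0)$.

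Now let $Z$ be bad. Write $\Gamma|_C=\sum_{i=1}^km_ip_i$, with the $p_i$ distinct and $m_i\geq1$. Then $Z=\sum_{i=1}^ka_ip_i+Z'$, where $Z'$ is effective and $a=\sum a_i\geq\max(k,r)$. There are countably many choices for $k$, the $m_i$, the $a_i$, and the class of $\Gamma$ in $\Pic(X)$. Once these are fixed, $(p_1,\dots,p_k)$ lies in a fixed fiber of $\alpha$, of dimension at most $\max(k-r,0)\leq a-r$. The divisor $Z'$ contributes $d-a$ further parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\chi(\bv(K+L))>0$, then $\delta(\bv(-H))\geq0$ by Lemma \ref{lem:twist}(2). Proposition \ref{prop:nef} gives a nef prioritary bundle of character $\bv(-H)$, and its twist by $H$ is ample. We may therefore assume \eqref{eq:range}. We show that the bundle $V$ of \S\ref{sec:construction} is ample when $A$ and the $s_i$ are very general.

\emph{Step 1: Choice of $A$ and the sections.} The fiber of $C^{(d)}\to\Pic^d(C)$ over a general $A$ is $|A|=\P^{d-g}$. By Lemma \ref{lem:bad}, for very general $A$ the bad divisors in $|A|$ lie in countably many subvarieties of dimension at most $d-g-r$. By \eqref{eq:degree} we have $h^0(A)\geq C\cdot L\geq r$. So very general sections $s_1,\dots,s_r$ are linearly independent, and the $\P^{r-1}\subset|A|$ that they span contains no bad divisor.

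\emph{Step 2: $\xi$ has positive degree on every curve.} We know that $\xi\cdot\Sigma=\delta(\bv)>0$. Let $Y$ be the normalization of any other irreducible curve in $\P V$, and suppose that $\xi$ has degree at most $0$ on $Y$. Since $\xi$ is ample on the fibers of $\P V\to X$, the image of the projection $f:Y\to X$ is a curve $\Gamma$. Some $\sigma_i$ is not identically zero on $Y$, so $\xi$ is trivial on $Y$. The tautological quotient is then a map $q:f^*V\to\OO_Y$, and the $\lambda_i=q(\sigma_i)$ are constants, not all zero. Let $Z=\sum a_p\,p$ be the divisor of the nonzero section $\sum\lambda_is_i$ of $A$. We show that $Z$ is bad, contrary to Step 1.

Near a point of $C$, choose an equation $t$ for $C$, trivialize $A$, and lift the $s_i$ to functions $\tilde s_i$ on $X$. By \eqref{eq:dual}, the local section $\sum\tilde s_i\sigma_i$ of $V$ maps $V^*$ into the ideal $(t)$. Hence $\sum\tilde s_i\sigma_i=t\tau$ for a local section $\tau$ of $V$. Pulling back to $Y$ and applying $q$ gives
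\[
f^*\Big(\sum\lambda_i\tilde s_i\Big)=f^*t\cdot q(\tau).
\]
The ideal of $Z$ in $X$ is locally $(t,\sum\lambda_i\tilde s_i)$, so this shows that
\begin{equation}\label{eq:ideals}
I_Z\cdot\OO_Y=I_C\cdot\OO_Y.
\end{equation}
Thus $\Gamma\cap C$ is contained in the support of $Z$, and in particular $\Gamma\neq C$.

For each $p\in\Gamma\cap C$, choose $H_p\in|H|$ passing through $p$ and not containing $\Gamma$. Near $p$, an equation of $a_pH_p$ lies in $I_Z$. So \eqref{eq:ideals} gives $\sum_{p\in\Gamma\cap C}a_pf^*H_p\geq f^*C$ as divisors on $Y$. Taking degrees and using that $C-rH$ is nef, we find
\[
\Big(\sum_{p\in\Gamma\cap C}a_p\Big)H\cdot\Gamma\ \geq\ C\cdot\Gamma\ \geq\ r\,H\cdot\Gamma.
\]
Therefore $Z$ is bad.

\emph{Step 3: $V$ is ample.} We prove by induction on $k$ that $\xi^k\cdot W>0$ for every irreducible closed subvariety $W\subset\P V$ of dimension $k\geq1$. The case $k=1$ is Step 2. If $k\geq2$, then $W\not\subset\Sigma$, so some $\sigma_i$ is not identically zero on $W$. It does vanish somewhere on $W$, since $\xi|_W$ is nontrivial by Step 2. Hence $\xi\cdot W$ is represented by a nonzero effective cycle of dimension $k-1$, and $\xi^k\cdot W>0$. The Nakai--Moishezon criterion shows that $V$ is ample. The assertion about $M(\bv)$ follows from Theorem \ref{thm:irreducible}.
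\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gg}]
A line bundle satisfying \eqref{slope} is ample, so assume $r\geq2$. Semistability gives $\Delta(\bv)\geq0$, and by Theorem \ref{thm:criterion} it suffices to prove that $\delta(\bv)>0$.

Suppose that $\delta(\bv)\leq0$. Since $K+C$ is nef, we have $g\geq1$. Then \eqref{eq:adjoint} and \eqref{eq:RR} give $\chi(\bv(K+L))\leq0$, so the construction of \S\ref{sec:construction} applies. The line bundle $Q$ is general with $\chi(Q)=\delta(\bv)+1-g\leq0$, so it has no sections, and $h^0(V)=r$ by \eqref{eq:V}. By semicontinuity and Theorem \ref{thm:irreducible}, the general sheaf in $M(\bv)$ has $h^0\leq r$. But a globally generated bundle of rank $r$ with $h^0\leq r$ is trivial, which contradicts \eqref{slope}.
\end{proof}

\end{document}
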